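\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Fnm}{\ensuremath{F(n_1,\dots,n_k)}}
\newcommand{\Fml}{\ensuremath{F(m_1,\dots,m_l)}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{nota}{Notation}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-isometries of the Thompson-Stein Groups]
{The Quasi-Isometry Problem for the Thompson-Stein Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20F65}

\begin{abstract}
We study the Thompson-Stein groups \Fnm{} with pairwise coprime $n_i$, and we show that for $k>1$ the word metric remembers the arithmetic of the slopes. If such a group is quasi-isometric to another one, \Fml{}, then $k=l$ and, after reordering, $n_i$ and $m_i$ are powers of a common integer for every $i$. This completely classifies these groups up to quasi-isometry when $k>1$ and no $n_i$ is a perfect power. For example, $F(2,3)$ and $F(2,5)$ are not quasi-isometric. We determine which cycles of dimension less than $k$ are hard to fill, and we use the hard cycles to recover a product of $k$ trees, with its height function, from the metric.
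\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large-scale geometry of the groups \Fnm{}, the versions of Thompson's group $F$ in which several independent slopes are allowed. Stein \cite{Stein}, building on work of Brown \cite{Brown}, showed that they are finitely presented and of type $FP_\infty$.

For $k=1$, Burillo, Cleary and Stein \cite{BCS} showed that word length is comparable to the size of the minimal tree-pair diagram, and that every $F(p)$ embeds quasi-isometrically in every $F(q)$. The study of the metric for $k>1$ was begun by Wladis \cite{Wladis}. Assuming that $n_1-1$ divides each $n_j-1$, she proved that word length lies, up to constants, between the logarithm of the size of the minimal diagram and that size itself, and that both extremes occur. She also showed that Thompson's group is distorted in these groups \cite{Wladis2}. These results leave open which of the metrics are quasi-isometric. We know of no published result which distinguishes any two of them.

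\begin{defn}[Thompson-Stein group]
Let $n_1,\dots,n_k\ge2$ be integers and let $N=n_1\cdots n_k$. Put $A=\Z[1/N]$, and let $P$ be the multiplicative group generated by the $n_i$. The group $G=\Fnm$ consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ with slopes in $P$ and with finitely many breakpoints, all in $A$. We write $\Gamma$ for the group of affine maps $t\mapsto a+pt$ with $a\in A$ and $p\in P$.
\end{defn}

\begin{thm}[Main Theorem]\label{main}
Let $n_1,\dots,n_k\ge2$ be pairwise coprime, and let $m_1,\dots,m_l\ge2$ be pairwise coprime, where $k\ge2$ and $l\ge1$. If \Fnm{} and \Fml{} are quasi-isometric, then $k=l$ and, after reordering, $n_i$ and $m_i$ are powers of a common integer for every $i$.
\end{thm}

\begin{cor}[Classification]
Suppose in addition that no $n_i$ or $m_j$ is a perfect power, as is the case when they are primes. Then the two groups are quasi-isometric iff $\{n_1,\dots,n_k\}=\{m_1,\dots,m_l\}$.
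\end{cor}

Thus $F(2,3),F(2,5),F(3,5),F(2,3,5),\dots$ lie in distinct quasi-isometry classes, and none is quasi-isometric to any $F(m)$. The theorem does not decide whether $F(2,3)$ and $F(4,3)$ are quasi-isometric. It also does not treat the case $k=l=1$, or integers $n_i$ with common factors.

The closest earlier results concern the metabelian groups $\Gamma$. They were classified up to quasi-isometry by Farb and Mosher \cite{FM} for $k=1$, and by Taback and Whyte \cite{TW} for $k>1$, using an action on a product $X$ of $k$ trees. But $\Gamma$ enters $G$ only through germs, and there is a different map $G\to X$ for each point of the interval. The difficulty is to show that an arbitrary quasi-isometry of $G$ has anything to do with $X$.

We proceed as follows. A $(k-1)$-cycle in $G$ projects to a cycle in $X$ at each point of the interval. Integrating the weighted volumes of the fillings of these projections gives a number, the \emph{mass} (Section \ref{sec:rep}). Mass is the only obstruction to filling cheaply (Section \ref{sec:fill}). A quasi-isometry therefore acts on the fillings up to small errors. We show that this action preserves disjointness in the interval, and that the errors are summable over all scales (Section \ref{sec:transfer}). Restricting to a suitable small interval then produces a height-respecting quasi-isometry of products of trees (Section \ref{sec:trees}).

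The final step follows \cite{FM,TW}, and uses theorems of Kapovich, Kleiner and Leeb and of Cooper. Cheap fillings below a critical dimension, and exponentially expensive ones in that dimension, are familiar from arithmetic groups and horospheres \cite{Wortman,Young}. That is the model for Section \ref{sec:fill}.

\begin{nota}
The $n_i$ are pairwise coprime throughout. The letter $C$ denotes a constant which may change from line to line. It may depend on the groups, on quasi-isometry constants, on dimensions, and on anything declared to be bounded. The letter $s\ge2$ denotes a size parameter, and $\log=\log_2$. We write $Q(s)$ for any function of the form $\exp(C(\log s)^C)$. So $s^C$, $Q(s)^C$ and $Q(s^C)$ are all at most $Q(s)$, while $Q(s)$ grows subexponentially. \emph{All chains have coefficients in $\Z/2$.}
\end{nota}

\section{Representing elements using charts and grids}\label{sec:rep}

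\subsection{Charts and the word metric}
We use a form of tree-pair diagrams, going back to \cite{Brown,Stein}, in which carets may be added and removed in any order.

\begin{defn}[charts, leaves, moves]
A \emph{chart} is an increasing piecewise-linear homeomorphism $u:[0,L]\to[0,1]$, where $L=L(u)$ is a positive integer, with slopes in $P$ and finitely many breakpoints, all in $A$. Its \emph{leaves} are the $L$ maps $t\mapsto u(j+t)$ on $[0,1]$. The length and endpoints of a leaf are those of its image.

To \emph{split} a leaf is to replace it by its restrictions to $n_i$ equal subintervals, each rescaled to $[0,1]$. The reverse operation, \emph{merging}, can be applied to any $n_i$ consecutive leaves. Both are called \emph{moves}, and $\delta(u,u')$ is the least number of moves taking $u$ to $u'$.
\end{defn}

Let $u^{[a]}$ be the chart $t\mapsto u(t/N^a)$. For large $a$ its leaves are affine, and further splitting gives $t\mapsto t/N^b$ for any large $b$. So $\delta$ is finite.

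The group $G$ is the set of charts with one leaf. It acts isometrically on charts by postcomposition, and simply transitively on those with a given number of leaves. For each number $L$ which occurs, fix a chart $e_L$ with $L$ leaves, taking $e_1=1$. Put $\bar u=u\circ e_{L(u)}^{-1}\in G$. Then $\delta(u,\bar u)$ depends only on $L(u)$.

To \emph{pack} a run of consecutive leaves is to merge its first $n_1$ leaves repeatedly until fewer than $n_1$ remain. Packing from the right is defined symmetrically.

\begin{lem}
On $G$, the metric $\delta$ is bilipschitz equivalent to the word metric.
\end{lem}

\begin{proof}
Take a shortest sequence of $\ell$ moves between two elements of $G$. Let $j_t$ be the number of leaves to the left of those involved in the $t$th move. If $j_{t+1}\le j_t-N$, these two moves may be exchanged, which lowers the sequence $(j_t)$ lexicographically. So we may assume that $j_{t+1}>j_t-N$ for all $t$. As $j_1=j_\ell=0$, this gives $\sum|j_{t+1}-j_t|\le2N\ell$.

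Now carry out each move with the leaves on its left packed, and the leaves on its right packed from the right. To pass from one move to the next, we undo merges on one side and perform merges on the other, in turn. This takes at most $C(1+|j_{t+1}-j_t|)$ moves and never needs more than $4N$ leaves. So on $G$ the metric $\delta$ is bilipschitz equivalent to the path metric of the graph of charts with at most $4N$ leaves. This graph is locally finite, and $G$ acts on it freely with finitely many orbits. The \v{S}varc--Milnor lemma applies to the component containing $G$.
\end{proof}

From now on $G$ carries the metric $\delta$.

\subsection{The product of trees}

\begin{defn}[grids, tiles, density]
A \emph{grid} is a set $v=a+p\Z$ with $a\in A$ and $p\in P$. Its \emph{tiles} are the closed intervals between its consecutive points, and its \emph{density} is $\omega(v)=1/p$. We join $v$ by an edge to each of the \emph{finer} grids $a+(p/n_i)\Z$. We put $\rho v=a+(p/N)\Z$ and $o=\Z$.
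\end{defn}

Let $\Z_n=\varprojlim\Z/n^j$ and $\Qq_n=\Z_n[1/n]$, with the metric in which the ball $a+n^j\Z_n$ has diameter $n^{-j}$. Let $T_i$ be the tree of balls of $\Qq_{n_i}$, and let $\omega_i$ be the diameter. Each vertex has one finer neighbor, where $\omega_i$ is larger, and $n_i$ coarser ones. By the Chinese remainder theorem, sending a grid to its closures in the $\Qq_{n_i}$ identifies the graph of grids with the $1$-skeleton of the cube complex
\[X=T_1\times\dots\times T_k,\qquad \omega=\omega_1\cdots\omega_k .\]
Let $d_X$ be the edge-path metric. For a cube $\sigma$, let $\omega(\sigma)$ be the density of its finest vertex. The group $\Gamma$ acts on each factor, is transitive on the vertices of $X$, and multiplies $\omega$ by constants. The map $\rho$ is $1$-Lipschitz, and induction on $s$ gives
\begin{equation}\label{nested}
d_X(v,v')\le s\quad\Longrightarrow\quad v'\subset\rho^sv .
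\end{equation}

\begin{defn}[frames]
Let $u$ be a chart and $x\in[0,1]\setminus A$. Near $u^{-1}(x)$ we have $u(t)=a+pt$. The \emph{frame} of $u$ at $x$ is the grid $\pi_xu=a+p\Z$. We put
\[\delta_\infty(u,u')=\sup_xd_X(\pi_xu,\pi_xu').\]
\end{defn}

We ignore the countably many $x\in A$. A move changes each frame by at most one edge, so $\delta_\infty\le\delta$. Also,
\begin{equation}\label{leaves}
L(u)=\int_0^1\omega(\pi_xu)\,dx .
\end{equation}
A move adds at most two breakpoints to $u^{-1}$, and these are endpoints of leaves. So by \eqref{nested}, if $\delta(1,g)\le s$ then $g^{-1}$ has at most $2s$ breakpoints, all in $N^{-s}\Z$.

\subsection{Chains and mass}
A $d$-simplex in a metric space is an ordered $(d+1)$-tuple of points. The \emph{mesh} of a chain $z$ is the largest diameter of its simplices, and $|z|$ is their number. We use two standard homotopies for a cycle $z$.

\emph{Prisms.} Let $f_0,\dots,f_T$ be maps defined on the vertices of $z$. Suppose that each sends simplices of $z$ to sets of diameter at most $r$, and that consecutive maps differ by at most $r$. Then $f_0z+f_Tz$ bounds a chain of mesh at most $3r$ with at most $CT|z|$ simplices. Its vertices are values of the $f_j$.

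\emph{Cones.} Let $z$ have mesh at most $r$, and let $\varphi$ be a chain map on the faces of $z$ which takes vertices to vertices. Suppose that each $\varphi\sigma$ has at most $M$ simplices and lies within $r$ of $\sigma$. Then $z+\varphi z$ bounds a chain of mesh at most $Cr$ with at most $CM|z|$ simplices, using only vertices of $z$ and of the $\varphi\sigma$. Indeed, define $H\sigma$ inductively as the cone from the first vertex of $\sigma$ over $\sigma+\varphi\sigma+H\partial\sigma$.

In a product of trees we pass from simplices to cubes by a chain map $\alpha$. In one tree, $\alpha$ fixes vertices, sends a pair of vertices to the geodesic between them, and kills higher simplices. For products we iterate the Alexander--Whitney formula
\[\alpha(v_0,\dots,v_d)=\sum_j\alpha\pr_1(v_0,\dots,v_j)\times\alpha\pr_2(v_j,\dots,v_d).\]
This map commutes with automorphisms of the factors and with projections to subproducts. The chain $\alpha\sigma$ lies in the product of the convex hulls of the projections of $\sigma$. If there are $q$ trees and these projections have diameter at most $r$, it has at most $(qr)^d$ cubes.

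Let $\iota$ be the standard triangulation of cubes, with edges oriented from coarse to fine. Then $\alpha\iota$ is the identity, because it is a chain map which fixes vertices and carries each cube into itself.

\begin{defn}[mass]
The \emph{mass} of a possibly infinite cubical chain $\xi$ in $X$ is $\|\xi\|=\sum_{\sigma\in\xi}\omega(\sigma)$. For a step function $\eta$ from $[0,1]$ to such chains, we put $\|\eta\|=\int_0^1\|\eta(x)\|\,dx$. We write $U\otimes\xi$ for the function equal to $\xi$ on $U$ and to $0$ elsewhere, and $1_U\eta$ for the function equal to $\eta$ on $U$ and to $0$ elsewhere.
\end{defn}

The group $G$ acts on these functions by $(g\eta)(g(x))=g_x\eta(x)$, where $g_x\in\Gamma$ is the germ of $g$ at $x$. The action preserves mass, since $g_x$ multiplies length and density by reciprocal factors.

Let $k\ge2$ and let $z$ be a $(k-1)$-cycle of charts. As $X$ is contractible and $k$-dimensional, there is a unique finite $k$-chain $c(z)(x)$ with boundary $\alpha\pi_xz$. The map $z\mapsto c(z)$ is linear and $G$-equivariant, and $c(\partial w)(x)=\alpha\pi_xw$. So if $w$ has $\delta_\infty$-mesh at most $r$ and its charts have at most $L$ leaves, then \eqref{leaves} gives
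\begin{equation}\label{massbound}
\|c(\partial w)\|\le e^{Cr}L\,|w| .
\end{equation}

\begin{defn}[sets, fields and cycles of size $s$]
A \emph{set of size $s$} is a union of at most $s$ subintervals of $[0,1]$ with endpoints in $N^{-s}\Z$. An \emph{exact field of size $s$} is a step function $\eta$ such that:
\begin{enumerate}
\item it has at most $s$ steps, with endpoints in $N^{-s}\Z$;
\item each value is a $k$-chain of at most $s$ cubes, all in the ball $B(o,s)$;
\item $\|\partial\eta\|\le s$.
\end{enumerate}
A \emph{field of size $s$} is a step function which differs from an exact one by mass at most $s$. A \emph{cycle of size $s$} is a cycle in $B(1,s)\subset G$ with bounded mesh and at most $s$ simplices. These objects are \emph{based at $1$}, and their images under $g\in G$ are \emph{based at $g$}. When no base point is mentioned, it is $1$.
\end{defn}

If $\eta$ is an exact field of size $s$ based at $g$, then $\eta(x)$ lies in $B(\pi_xg,s)$. If $z$ is a $(k-1)$-cycle of size $s$, then $c(z)$ is an exact field of size $s^C$ with the same base point. To see this, write $z$ as the boundary of its cone from the base point for (1) and (2), and use \eqref{leaves} for (3).

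\subsection{Flats}
At each vertex of $T_i$, choose one \emph{preferred} edge to a coarser neighbor. A non-preferred edge $e$ determines a line made of two rays from its finer endpoint. One starts with $e$, the other starts with the preferred edge, and both continue along preferred edges.

\begin{defn}[special cubes, flats]
A $k$-cube $\sigma$ is \emph{special} if it is a product of non-preferred edges. Its \emph{flat} $\zeta_\sigma$ is the product of the corresponding lines. We let $Z(v)$ be the set of flats $\zeta_\sigma$ for which the finest vertex of $\sigma$ is within distance $1$ of $v$.
\end{defn}

The flat $\zeta_\sigma$ is an infinite $k$-cycle whose only special cube is $\sigma$, and
\[\|\zeta_\sigma\|=\kappa\,\omega(\sigma),\qquad\kappa=\prod_i\frac{2n_i}{n_i-1}.\]
The part of $\zeta_\sigma$ at distance more than $r$ from $\sigma$ has mass at most $C2^{-r/2}\omega(\sigma)$, and so does its boundary. Hence $U\otimes\zeta_\sigma$ is a field of size $s^C$ whenever $U$ has size $s$ and $\sigma\subset B(o,s)$. The same holds for a $\Gamma$-translate of a flat whose finest vertex is in $B(o,s)$. The mass of such a field can be exponential in $s$.

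\begin{lem}[Expansion in flats]\label{expand}
If an exact field of size $s$ has the value $\xi$ on an interval $I$, then
\[|I|\cdot\Bigl\|\xi+\sum_{\sigma\in\xi,\ \sigma\text{ special}}\zeta_\sigma\Bigr\|\le s^C .\]
\end{lem}

\begin{proof}
Let $\xi'$ be the chain inside the norm, and let $h=s/|I|\ge1$. The chain $\xi'$ has no special cubes, and $\omega\le h$ on $\partial\xi'=\partial\xi$. We claim that $\omega\le h$ on $\xi'$.

If not, take a cube of $\xi'$ of largest density, and among these one with the most non-preferred factors. Some factor, say the $i$th, is preferred. The finer face in direction $i$ has density greater than $h$, so it lies on a second cube of $\xi'$. That cube either has larger density or has one more non-preferred factor. This is a contradiction.

The cubes of $\xi$ with $\omega\le h$ have total mass at most $sh$. Each of our flats has at most $C(s+j)^k$ cubes with $2^{-j-1}h<\omega\le2^{-j}h$. Summing over $j\ge0$ gives $\|\xi'\|\le s^Ch$.
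\end{proof}

\section{Filling cycles in \Fnm}\label{sec:fill}

\begin{thm}[Filling]\label{filling}
Let $z$ be a cycle of size $s$ and dimension $d\ge1$, with any base point. Suppose that $k=1$, or that $d\le k-2$, or that $d=k-1$ and $\|c(z)\|\le s$. Then $z$ bounds a chain in $G$ with at most $s^C$ simplices and mesh at most $C\log s$.
\end{thm}

Before proving this theorem, we show that it suffices to fill $z$ using charts with polynomially many leaves and the weaker metric $\delta_\infty$. We then build such charts from grids.

\subsection{From charts to group elements}

\begin{lem}\label{close}
For every $r$ there is an $a$ such that, if $\delta_\infty(u,u')\le r$, then each leaf of $u'$ can be split into leaves of $u^{[a]}$ by a number of moves bounded in terms of $r$. In particular $\delta(u,u')\le CL(u)$.
\end{lem}

\begin{proof}
Every affine piece of $f=u^{-1}u'$ sends $\Z$ to a grid in $B(o,r)$. So its coefficients lie in $N^{-r}\Z$, and the exponents of its slope lie in $[-r,r]$. A breakpoint of $f$ is a point of $A$ where two distinct such maps agree. It has denominator at most $N^{2r}$, and so lies in $N^{-b}\Z$ for some $b=b(r)$.

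Thus $f$ maps each tile of $N^{-b}\Z$ in its domain affinely onto a union of tiles of $N^{-b-r}\Z$. The number of these is a bounded product of the $n_i$. Take $a=b+r$.
\end{proof}

\begin{prop}[Reduction]\label{reduction}
Fix $r$. Let $w$ be a chain of at most $s$ simplices, of $\delta_\infty$-mesh at most $r$, whose vertices are charts with at most $s$ leaves. There is a chain map $\mathcal R$ from the faces of $w$ to chains in $G$, taking vertices to vertices, such that:
\begin{enumerate}
\item each $\mathcal R\sigma$ has at most $s^C$ simplices and $\delta$-mesh at most $C\log s$;
\item $\mathcal R\sigma$ lies within $\delta_\infty$-distance $C\log s$ and $\delta$-distance $Cs$ of $\sigma$;
\item $\mathcal R\sigma=\sigma$ if $\sigma$ lies in $G$ and has $\delta$-diameter at most $r$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: making the $\delta$-mesh bounded.} Let $z$ be a reduced cycle of bounded $\delta$-mesh at bounded $\delta_\infty$-distance from a chart $u$. Take $a$ from Lemma \ref{close}. For a vertex $u'$ of $z$ and $0\le j\le N^aL(u)$, form $\theta_ju'$ by splitting those leaves of $u'$ which lie in $u^{[a]}([0,j])$ into leaves of $u^{[a]}$.

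The charts $\theta_ju'$ and $\theta_{j+1}u'$ differ in the treatment of at most one leaf, so they are at bounded $\delta$-distance. Two vertices $u',u''$ of a simplex of $z$ share all but boundedly many leaves. Splitting these exceptional leaves completely turns $\theta_ju'$ and $\theta_ju''$ into the same chart, so they too are at bounded $\delta$-distance. The first $\theta_j$ is the identity and the last is constant. Prisms therefore fill $z$ with at most $CL(u)|z|$ simplices of bounded $\delta$-diameter, at bounded $\delta_\infty$-distance from $u$.

Now define a chain map on the faces of $w$ by induction on dimension. It fixes each simplex of $\delta$-diameter at most $r$. It sends any other simplex to the above filling of the image of its boundary, with $u$ its first vertex. The images have at most $s^C$ simplices. By \eqref{leaves}, their charts have at most $Cs$ leaves.

\emph{Step 2: merging to one leaf.} We merge along a single balanced binary tree, much as in a search tree with fixed priorities \cite{SA}. List the left endpoints of all leaves of all the charts from Step 1 in increasing order, and number them $0,1,2,\dots$. There are at most $s^C$ of them.

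We process a chart in rounds $t=1,2,\dots$. In round $t$, group its current leaves by the value of $\lfloor j/2^t\rfloor$, where $j$ is the number of the left endpoint, and pack each group. A group is the union of two packed groups from the previous round, so this takes at most one merge per group. After $C\log s$ rounds we have a chart $u^*$ with fewer than $n_1$ leaves. Put $\mu(u)=\overline{u^*}\in G$. Then $\mu$ fixes elements of $G$, and $\delta_\infty(u,\mu u)\le C\log s$ and $\delta(u,\mu u)\le Cs$.

Suppose that $u$ and $u'$ are joined by boundedly many moves. Call a group \emph{clean} if its range of numbers contains no left endpoint of a leaf of $u$ or $u'$ involved in these moves. In each round, all but boundedly many groups are clean. The merges in clean groups are the same for $u$ and $u'$. They can be done before all other merges, and they commute with the moves from $u$ to $u'$. So $\delta(\mu u,\mu u')\le C\log s$. We let $\mathcal R$ be the chain map of Step 1 followed by $\mu$.
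\end{proof}

\subsection{From grids to charts}

\begin{lem}\label{contract}
Let $k\ge2$ and $h\ge1$. Let $K$ be the complex of cubes in $B(o,s)$ with $\omega\le h$. There are linear maps $H:C_d(K)\to C_{d+1}(X)$ for $0\le d\le k-2$ such that $\partial Hv=v+o$ for vertices and $\partial H\sigma=\sigma+H\partial\sigma$ for other cubes. Each $H\sigma$ has at most $Cs^k$ cubes, and they lie in $B(o,Cs)$ and satisfy $\omega\le h$.
\end{lem}

\begin{proof}
Choose an integer $\ell\le Cs$ with $2^\ell\ge N^s$. For a cube $\sigma$ of $K$, take the projections to $T_i$ of $o$ and of the vertices of $\sigma$. Let $T_i^\sigma$ be their convex hull, together with the path of $\ell$ preferred edges from each of them.

Only the ends of these paths can lack a coarser neighbor in $T_i^\sigma$. A vertex of $\prod T_i^\sigma$ having such an end as a coordinate has $\omega\le N^s2^{-\ell}\le h$. So at each vertex with $\omega>h$, the descending link for $\log\omega$ is a join of $k$ nonempty sets, and is $(k-2)$-connected. The product is contractible. By the Morse lemma of Bestvina and Brady \cite{BB}, its subcomplex $K^\sigma=\{\omega\le h\}$ has no reduced homology in degrees at most $k-2$.

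The complex $K^\sigma$ contains $o$, $\sigma$, and $K^\tau$ for each face $\tau$ of $\sigma$. So we can choose $H\sigma$ inside $K^\sigma$ by induction on dimension. Finally, $K^\sigma$ has at most $Cs^k$ cubes.
\end{proof}

Fix a partition of $[0,1]$ into intervals $I_1,\dots,I_q$, where $q\le s$, whose set $E$ of endpoints lies in $N^{-s}\Z$. Let $S$ be a sufficiently large fixed multiple of $s$. Call a vertex $\mathbf v=(v_1,\dots,v_q)$ of $X^q$ \emph{admissible} if $v_j\in B(o,S)$ and $|I_j|\,\omega(v_j)\le S$ for all $j$. A cube is admissible if its vertices are. Give $X^q$ the maximum metric. Put
\[\lambda(x)=\max\{N^{-3S},\dist(x,E)\},\qquad\text{so that}\qquad\int_0^1\frac{dx}{\lambda(x)}\le Cs^2 .\]

Call an interval $\tau$ \emph{final} if $|\tau|\le\min_\tau\lambda$. For $v\in B(o,S)$, let $a(x,v)\le4S$ be the least $a\ge0$ such that the tile of $\rho^av$ containing $x$ is final. By \eqref{nested}, $E\subset\rho^av$ for $a\ge2S$. For $a<2S$, the tiles are longer than $N^{-3S}$. So no final tile has a point of $E$ in its interior.

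\begin{defn}[Whitney chart]
For admissible $\mathbf v$, let $W(\mathbf v)$ be the chart whose leaves are affine, and whose leaves in $I_j$ are the maximal final tiles of the grids $\rho^av_j$, $a\ge0$, contained in $I_j$. Thus $\pi_xW(\mathbf v)=\rho^{a(x,v_j)}v_j$ for $x\in I_j$.
\end{defn}

\begin{lem}\label{whitney}
We have $\omega(\rho^{a(x,v)}v)\le2N\max\{\omega(v),1/\lambda(x)\}$, and $a(x,v)$ is Lipschitz in $v$, uniformly in $x$. The map $W$ is Lipschitz for $\delta_\infty$, and $W(\mathbf v)$ has at most $s^C$ leaves. If $k\ge2$ and all $v_j$ lie in $B(o,s)$, then $\delta(1,W(\mathbf v))\le s^C$.
\end{lem}

\begin{proof}
Let $\tau$ be the maximal final tile containing $x$. Then $|\tau|\le\min\{1/\omega(v),\lambda(x)\}$. Either $|\tau|=1/\omega(v)$, or the parent of $\tau$ is not final, in which case $N|\tau|>\lambda(x)-N|\tau|$. So $1/|\tau|$ is within a factor $2N$ of $\max\{\omega(v),1/\lambda(x)\}$. This gives the inequality and both Lipschitz statements. The number of leaves is bounded by \eqref{leaves}.

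For the last statement, apply Lemma \ref{contract} with $h=S/|I_j|$ to one coordinate at a time. This gives an admissible path of length at most $s^C$ from $\mathbf v$ to $(o,\dots,o)$. By Lemma \ref{close}, each step moves $W$ by $\delta$-distance at most $s^C$. Finally, $W(o,\dots,o)$ is obtained from $1$ by splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filling}]
We may assume that $z$ is based at $1$. Partition $[0,1]$ at the breakpoints of the inverses of all vertices of $z$. After replacing $s$ by $s^C$, this is a partition as above, all the cubical chains $\alpha\pi_x\sigma$ for faces $\sigma$ of $z$ lie in $B(o,s)$, and if $d=k-1$ then $c(z)$ is exact of size $s$. A vertex $f$ of $z$ has a constant frame on each $I_j$. These frames form a vertex $\pi f$ of $X^q$, and by \eqref{leaves} its coordinates satisfy $|I_j|\,\omega\le1$.

\emph{From $z$ to $W\pi z$.} Let $f^{(a)}$ be obtained from $f$ in $a$ rounds, in each of which every leaf that is not final is split into $N$. Let $x\in I_j$ and $v=\pi_xf$. The leaf of $f^{[a]}$ and the tile of $\rho^av$ which contain $x$ either coincide, or both have an endpoint of $I_j$ in their interiors. In the second case $a<2S$, so both are longer than $N^{-3S}$ and neither is final. Hence
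\[\pi_xf^{(a)}=\rho^{\min\{a,\,a(x,v)\}}v\qquad\text{and}\qquad f^{(4S)}=W(\pi f).\]
By Lemma \ref{whitney}, prisms give a chain with boundary $z+W\pi z$. It has bounded $\delta_\infty$-mesh and at most $s^C$ simplices, and its charts have at most $s^C$ leaves.

\emph{Filling $\pi z$ in $X^q$.} The cubical cycle $y=\alpha\pi z$ has at most $s^C$ cubes. Cones join $\pi z$ to $\iota y$ by at most $s^C$ simplices of bounded diameter. All of this is within bounded distance of the points $\pi f$, and so is admissible. It remains to fill $y$ by at most $s^C$ admissible cubes.

If $k\ge2$, let $H_j$ be the map of Lemma \ref{contract} for $h=S/|I_j|$, extended by zero in higher degrees. If $k=1$, treat each connected component of $z$ separately. The $j$th coordinates then lie in one component of $B(o,S)\cap\{|I_j|\omega\le S\}$, which is a tree. Let $H_j$ send a vertex of this tree to the geodesic joining it to a fixed base vertex, and let $H_j$ vanish on edges.

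In both cases $D_j=1+\partial H_j+H_j\partial$ is a chain map which sends all vertices to one base vertex. It vanishes in degrees $1,\dots,d$, except in degree $d$ when $d=k-1$, where it fixes cycles. Put
\[\mathbf H=\sum_jD_1\times\dots\times D_{j-1}\times H_j\times1\times\dots\times1 .\]
Then $\partial\mathbf Hy=y+(D_1\times\dots\times D_q)y$. The chain $\mathbf Hy$ is admissible. It has at most $s^C$ cubes, since for a given cube of $y$ at most one factor $D_i$ produces more than one cube.

The term $(D_1\times\dots\times D_q)y$ vanishes unless $d=k-1$. In that case it is the sum over $j$ of the cycle $\pr_jy$, placed in the $j$th factor with $o$ in all other coordinates. For $x\in I_j$ we have $\pr_jy=\partial c(z)(x)$. The cubes of $c(z)(x)$ satisfy $|I_j|\,\omega\le\|c(z)\|\le s$, so they give an admissible filling of this term.

Applying $W$ to the resulting filling of $\pi z$, and adding the prisms, we get a filling of $z$ to which Proposition \ref{reduction} applies. We take $r$ at least the $\delta$-mesh of $z$, so that $\mathcal Rz=z$.
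\end{proof}

\subsection{Realizing fields by cycles}

\begin{lem}\label{subdiv}
Let $k\ge2$. There is a chain map $\sd$ on the chains in $G$ of dimension at most $k-1$, fixing vertices, whose values have bounded mesh. If $\sigma$ has diameter at most $s$, then $\sd\sigma$ has at most $s^C$ simplices and lies within $s^C$ of $\sigma$.
\end{lem}

\begin{proof}
In dimension $1$ we use word geodesics. Suppose that $\sd$ is defined below dimension $d$, where $2\le d\le k-1$. Let $F(s)$ be the largest number of simplices of diameter at most $r$ needed to fill $\sd\partial\sigma$, over all $d$-simplices $\sigma$ of diameter at most $s$. The constant $r$ is chosen below.

By Theorem \ref{filling}, the cycle $z=\sd\partial\sigma$ bounds a chain $w$ with at most $s^C$ simplices and mesh at most $C\log s$. So $\sd z=\sum_{\tau\in w}\sd\partial\tau$. Cones fill $z+\sd z$ by at most $C|z|$ simplices of bounded diameter. None of these constants depends on $r$. Choose $s_0$ such that $C\log s\le\sqrt s$ for $s\ge s_0$. Then choose $r$ large enough to allow these cones, and to fill $\sd\partial\sigma$ by a single cone when $s\le s_0$.

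We get $F(s)\le s^C(1+F(\sqrt s))$ for $s\ge s_0$, so $F$ is polynomially bounded. Let $\sd\sigma$ be a smallest filling. Each of its components meets its boundary, so it lies within $s^C$ of $\sigma$.
\end{proof}

\begin{thm}[Realization]\label{realize}
Let $k\ge2$, and let $\eta$ be a field of size $s$ based at $g$. There is a $(k-1)$-cycle $z$ of size $s^C$ based at $g$ with $\|c(z)+\eta\|\le Q(s)$.
\end{thm}

\begin{proof}
We may assume that $g=1$ and that $\eta$ is exact, with value $\xi_j$ on the step $I_j$. Let $y$ be the sum over $j$ of $\partial\xi_j$, placed in the $j$th factor of $X^q$ with $o$ in all other coordinates. It is admissible because $\|\partial\eta\|\le s$. Put $z_1=W\iota y$ and $z=\sd\mathcal Rz_1$. By Lemma \ref{whitney}, Proposition \ref{reduction} and Lemma \ref{subdiv}, the cycle $z$ has size $s^C$.

The chain map $\sd\mathcal R$ moves simplices by $\delta_\infty$-distance at most $C(\log s)^C$. So cones and \eqref{massbound} give $\|c(z)+c(z_1)\|\le Q(s)$.

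For $x\in I_j$, the maps $v\mapsto\rho^{\min\{a,\,a(x,v)\}}v$ give prisms from $\pr_j\iota y$ to $\pi_xz_1$. As $\alpha\pr_j\iota y=\partial\xi_j$, the image of these prisms under $\alpha$ is $\xi_j+c(z_1)(x)$, by uniqueness of fillings in $X$. It has at most $s^C$ cubes, each of density at most $C\max\{S/|I_j|,1/\lambda(x)\}$. Integrating gives $\|\eta+c(z_1)\|\le s^C$.
\end{proof}

\begin{cor}\label{rank}
Under the hypotheses of Theorem \ref{main}, we have $k=l$.
\end{cor}

\begin{proof}
Let $\Phi$ be the quasi-isometry and $\Psi$ a quasi-inverse. Let $\sigma$ be a special cube with finest vertex $\rho^so$. Realizing $[0,1]\otimes\zeta_\sigma$ gives a $(k-1)$-cycle $z$ of size $s^C$ with $\|c(z)\|\ge N^s-Q(s)$.

Suppose that $l=1$ or $l>k$. By Theorem \ref{filling}, $\Phi z$ bounds a chain $w$ with at most $s^C$ simplices and mesh at most $C\log s$. Then $\Psi w$, together with prisms from $\Psi\Phi z$ to $z$, fills $z$ with the same bounds. By \eqref{massbound}, $\|c(z)\|\le s^C$, which is false for large $s$. So $2\le l\le k$, and by symmetry $l=k$.
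\end{proof}

\section{The action of a quasi-isometry on fields}\label{sec:transfer}

From now on $k\ge2$, and $\Phi:G\to G'=F(m_1,\dots,m_k)$ is a quasi-isometry with quasi-inverse $\Psi$. We normalize so that $\Phi(1)=1$ and $\Psi(1)=1$. We write $X',N',\Gamma',\omega',\kappa'$ for the objects attached to $G'$. Everything proved for $\Phi$ also holds for $\Psi$. We write $\eta\approx\eta'$ when $\|\eta+\eta'\|\le Q(s)$.

\subsection{Transfer}

\begin{defn}[transfer]
Let $\eta$ be a field of size $s$ based at $g$. Choose a cycle $z$ of size $s^C$ based at $g$ with $c(z)\approx\eta$. We call $\Phi_*\eta=c(\Phi z)$ a \emph{transfer of $\eta$ at $g$}. It is an exact field of size $s^C$ based at $\Phi g$, or at any point at bounded distance from $\Phi g$.
\end{defn}

\begin{lem}\label{transfer}
\begin{enumerate}
\item Let $\eta_1,\dots,\eta_q$, where $q\le s$, be fields of size $s$ whose base points are within distance $s$ of one another. If $\sum\eta_j\approx0$, then $\sum\Phi_*\eta_j\approx0$.
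\item For every field $\eta$ of size $s$, we have $\Psi_*\Phi_*\eta\approx\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $z$ be the sum of the chosen cycles. Its size and $\|c(z)\|$ are at most $Q(s)$. By Theorem \ref{filling} it bounds a chain $w$ with at most $Q(s)$ simplices and mesh at most $\log Q(s)$. Apply \eqref{massbound} to $\Phi w$.

For (2), we may by (1) use the cycle $\Phi z$ to transfer $\Phi_*\eta=c(\Phi z)$. Prisms and \eqref{massbound} give $c(\Psi\Phi z)\approx c(z)$.
\end{proof}

So, up to $\approx$, the transfer is linear and independent of choices. It is also unchanged when the base point is moved a distance $s^C$, provided that $\eta$ is still a field of size $s^C$ at the new base point.

\subsection{Disjointness is preserved}
We will move the base point so as to change all frames outside a given set. The next lemma adapts the element which Wladis used to show that the metric is not comparable to the number of leaves \cite{Wladis}.

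\begin{lem}\label{far}
Let $U$ be a set of size $s$, and let $D\ge1$. There is an $f\in G$ which is the identity on $U$, with $\delta(1,f)\le Cs^2D$ and $d_X(\pi_xf,o)\ge D$ for all $x\notin U$.
\end{lem}

\begin{proof}
Starting from the chart $1$, repeat the following $D+C$ times: split every leaf into $n_2$, and then pack all the leaves. Each round takes boundedly many moves, and lowers the exponent of $n_2$ in every slope by one. If $u$ is the result, then $\delta(1,\bar u)\le CD$, and this exponent is at most $-D$ in every slope of $\bar u$.

Now split the chart $1$ into at most $Cs^2$ affine leaves, so that $U$ is a union of leaves. Let $f$ be a rescaled copy of $\bar u$ on each leaf outside $U$. We reach $f$ by doing these splits, performing the moves for $\bar u$ inside each such leaf, and merging back.
\end{proof}

\begin{prop}[Disjointness]\label{disjoint}
Let $U$ be a set and $\eta_1,\eta_2$ be fields, all of size $s$ and based at $g$. Suppose that $\eta_1$ vanishes off $U$ and $\eta_2$ vanishes on $U$. Then
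\[\int_0^1\min\bigl\{\|\Phi_*\eta_1(y)\|,\|\Phi_*\eta_2(y)\|\bigr\}\,dy\le Q(s).\]
\end{prop}

\begin{proof}
After composing $\Phi$ with left translations, we may assume that $g=1$. Let $D\le s^C$, to be chosen below. Let $g_1$ and $g_2$ be given by Lemma \ref{far} for $U$ and for its complement, and put $g_0=1$.

As $g_i^{-1}\eta_i=\eta_i$, the field $\eta_i$ also has size $s$ when based at $g_i$. Let $\xi_i$ and $\xi_i'$ be its transfers at $1$ and at $g_i$. They are exact fields of size $s_1=s^C$, based at $1$ and at $\Phi g_i$, where $s_1$ does not depend on $D$. By Lemma \ref{transfer}, $\xi_i\approx\xi_i'$.

Let $Y$ be the set of $y$ such that both frames $\pi_y\Phi g_1$ and $\pi_y\Phi g_2$ lie within $2s_1$ of $o$. If $y\notin Y$, then for some $i$ the chains $\xi_i(y)$ and $\xi_i'(y)$ have no cube in common, so $\|\xi_i(y)\|\le\|\xi_i(y)+\xi_i'(y)\|$. Hence the integral over the complement of $Y$ is at most $Q(s)$.

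The set $Y$ is a union of at most $s^C$ intervals $J$ on which $\xi_1$ is constant and the maps $(\Phi g_i)^{-1}$ are affine. It suffices to show that $1_J\xi_1\approx0$ for each $J$. As $\|\xi_1(y)\|\le s_1(N')^{s_1}$, shrinking $J$ so that its endpoints lie in $(N')^{-2s_1}\Z$ loses mass at most $2$.

After this, $\theta=1_J\xi_1$ is a field of size $Cs_1$ based at each of the three points $\Phi g_i$. Indeed, its cubes are within $3s_1$ of $\pi_y\Phi g_i$ for $y\in J$, and by \eqref{nested} the endpoints of $J$ lie in $\rho^{4s_1}\pi_y\Phi g_i$.

Let $\theta_i$ be a transfer of $\theta$ by $\Psi$ at $\Phi g_i$. It is an exact field of size $s_2=s^C$ based at $g_i$, where $s_2$ does not depend on $D$, and $\theta_0\approx\theta_1\approx\theta_2$. Now take $D=2s_2+1$. At each $x$, one of $\pi_xg_1$ and $\pi_xg_2$ is at distance at least $D$ from $o$. So $\theta_0(x)$ is disjoint from $\theta_1(x)$ or from $\theta_2(x)$. Therefore $\theta_0\approx0$, and $\theta\approx\Phi_*\theta_0\approx0$.
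\end{proof}

\begin{cor}[Localization]\label{local}
Let $\eta_1,\dots,\eta_q$, where $q\le s$, be fields of size $s$, and let $J$ be a set of size $s$ for $G'$. There is a single set $U$ of size $s^C$ such that $\Phi_*(1_U\eta_j)\approx1_J\Phi_*\eta_j$ for all $j$.
\end{cor}

\begin{proof}
Put $\theta_j=\Psi_*(1_J\Phi_*\eta_j)$ and $\theta_j'=\Psi_*(1_{J^c}\Phi_*\eta_j)$. By Lemma \ref{transfer}, and Proposition \ref{disjoint} for $\Psi$, the function
\[e(x)=\sum_j\|\theta_j(x)+\theta_j'(x)+\eta_j(x)\|+\sum_{i,j}\min\{\|\theta_i(x)\|,\|\theta_j'(x)\|\}\]
has integral at most $Q(s)$. Let $U$ be the set where $\max_j\|\theta_j(x)\|\ge\max_j\|\theta_j'(x)\|$. It has size $s^C$, because these fields are exact. On $U$ every $\|\theta_j'(x)\|$ is at most $e(x)$, and off $U$ every $\|\theta_j(x)\|$ is at most $e(x)$. So $\theta_j\approx1_U\eta_j$. Now apply $\Phi_*$.
\end{proof}

\subsection{Estimates with bounded constants}
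So far all distances have been controlled only up to powers of $s$. We now obtain bounds independent of $s$. The point is that the error made at a given scale depends only on that scale, if we transfer at a well-chosen base point.

\begin{prop}\label{strings}
Let $v\in B(o,s)$, and let $I\subset[0,1]$ be a union of $M=N^a$ consecutive tiles of $v$.
\begin{enumerate}
\item For every $\zeta\in Z(v)$, we have $\|\Phi_*(I\otimes\zeta)\|\le CM+Q(s)$.
\item For every $\varepsilon>0$ there is an $R$, independent of $s$, $v$ and $I$, with the following property. There is a step function $w$ from $[0,1]$ to the vertices of $X'$ such that, for every $\zeta\in Z(v)$, the part of $\Phi_*(I\otimes\zeta)$ lying outside the balls $B(w(y),R)$ has mass at most $\varepsilon M+Q(s)$.
\end{enumerate}
\end{prop}

\begin{proof}
Divide $I$ into $N$ equal \emph{children}, and repeat until we reach tiles of $v$. An interval $J$ of this hierarchy has \emph{height} $b$ if it consists of $N^b$ tiles. There are $MN^{-b}$ intervals of height $b$. Note that $a\le s$.

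For each $J$ we choose a chart $u_J$ with fewer than $2n_1$ leaves which has $J$ as an affine leaf. For $J=I$, start with the Whitney chart for the partition at the endpoints of $I$, using the grid having $I$ as a tile on $I$, and $o$ elsewhere. Merge the leaves in $I$ back into one, and pack the leaves on either side. By Lemma \ref{whitney}, $\delta(1,u_I)\le s^C$. For a child $J'$ of $J$, split the leaf $J$ of $u_J$ into $N$, and pack the leaves on either side of $J'$. Put $g_J=\bar u_J$. Then $\delta(g_J,g_{J'})\le C$.

Let $J$ have height $b$. On $J$, the map $u_J^{-1}$ is affine, has image a unit interval with integer endpoints, and takes $v$ to $\rho^bo$. The map $g_J^{-1}$ is $u_J^{-1}$ followed by one of finitely many charts. So for $\zeta\in Z(v)$, the field $J\otimes\zeta$ has size $(b+2)^C$ when based at $g_J$. The same holds for $J'\otimes\zeta$ for each child $J'$, and $J'$ is a set of bounded size based at $g_J$.

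Let $\xi_J^\zeta$ be a transfer of $J\otimes\zeta$ at $g_J$, made with the size parameter $(b+2)^C$. By Lemma \ref{transfer}, $\xi_I^\zeta\approx\Phi_*(I\otimes\zeta)$. For $b\ge1$ define
\[e_J(y)=\sum_\zeta\Bigl\|\xi_J^\zeta(y)+\sum_{J'}\xi_{J'}^\zeta(y)\Bigr\|
+\sum_{J'\ne J''}\ \sum_{\zeta,\zeta'}\min\bigl\{\|\xi_{J'}^\zeta(y)\|,\|\xi_{J''}^{\zeta'}(y)\|\bigr\},\]
where $J',J''$ range over the children of $J$, and $\zeta,\zeta'$ range over $Z(v)$. The number of terms is bounded. Lemma \ref{transfer} and Proposition \ref{disjoint}, applied at $g_J$, give $\int e_J\le Q(b+2)$. Hence, for any $b_0\ge0$,
\begin{equation}\label{summable}
\sum_{J\text{ of height}>b_0}\int_0^1e_J\ \le\ M\sum_{b>b_0}N^{-b}Q(b+2),
\end{equation}
and the series converges. The $M$ fields $\xi_J^\zeta$ of height $0$ have bounded mass. So telescoping and \eqref{summable} prove (1).

For (2), choose $b_0$ so that the right side of \eqref{summable} is at most $\varepsilon M$. Given $y$, descend from $I$, always passing to the first child $J'$ which maximizes $\max_\zeta\|\xi_{J'}^\zeta(y)\|$. Stop at the first interval $J(y)$ of height at most $b_0$. At each step, the definition of $e_J$ gives $\|\xi_J^\zeta(y)+\xi_{J'}^\zeta(y)\|\le e_J(y)$ for all $\zeta$. Therefore
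\[\int_0^1\|\xi_I^\zeta(y)+\xi_{J(y)}^\zeta(y)\|\,dy\le\varepsilon M .\]
The chain $\xi_{J(y)}^\zeta(y)$ lies within $R=(b_0+2)^C$ of $w(y)=\pi_y\Phi g_{J(y)}$.
\end{proof}

\begin{cor}\label{bilip}
There is a constant $B\ge\kappa,\kappa'$ such that every field $\eta$ of size $s$ satisfies
\[\|\Phi_*\eta\|\le B\|\eta\|+Q(s)\qquad\text{and}\qquad\|\eta\|\le B\|\Phi_*\eta\|+Q(s),\]
and likewise for $\Psi_*$.
\end{cor}

\begin{proof}
We may assume that $\eta$ is exact. By Lemma \ref{expand}, $\eta\approx\sum I\otimes\zeta_\sigma$, summed over the steps $I$ and the special cubes $\sigma$ of the value on $I$. Here $\sum|I|\,\omega(\sigma)\le\|\eta\|$.

Let $v$ be the finest vertex of $\sigma$. Discard the incomplete tiles of $v$ at the two ends of $I$, which changes $I\otimes\zeta_\sigma$ by bounded mass. Writing the number of remaining tiles in base $N$ divides the rest of $I$ into at most $Cs$ intervals to which Proposition \ref{strings}(1) applies. This gives the first inequality. The second is the first for $\Psi$, combined with Lemma \ref{transfer}(2).
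\end{proof}

\section{The quasi-isometry classification}\label{sec:trees}

\subsection{Recovering the product of trees}

\begin{thm}\label{trees}
There is a quasi-isometry $f$ from the vertices of $X$ to the vertices of $X'$ such that $\omega'(f(v))/\omega(v)$ is bounded above and below by positive constants.
\end{thm}

In this subsection $s\to\infty$. All sets and fields have size $s^C$, and all vertices lie within $s^C$ of $o$. We call a quantity \emph{large} if it is at least $2^s/s^C$. Errors of size $Q(s)$ are negligible compared with large quantities.

\begin{lem}\label{concentrate}
For every $\varepsilon>0$ there is an $R\ge1$ such that the following holds for all sufficiently large $s$. Let $U$ and $V$ be sets for $G$ and $G'$, and let $|U|\,\omega(v)$ be large. Suppose that for each $\zeta\in Z(v)$ there is a chain $\Lambda\zeta$ in $X'$ such that $V\otimes\Lambda\zeta$ is a field and
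\[\Phi_*(U\otimes\zeta)\approx V\otimes\Lambda\zeta .\]
Then the chains $\Lambda\zeta$ are nonzero, and there is a vertex $w$ such that each of them has at most a fraction $\varepsilon$ of its mass outside $B(w,R)$.
\end{lem}

\begin{proof}
Since $U$ has at most $s^C$ components, it contains a union $I$ of $M=N^a$ consecutive tiles of $v$ with $M$ large. Apply Corollary \ref{local} for $\Psi$ to the fields $V\otimes\Lambda\zeta$ and the set $I$. This gives a set $E\subset V$ with $\Phi_*(I\otimes\zeta)\approx E\otimes\Lambda\zeta$ for all $\zeta\in Z(v)$. By Corollary \ref{bilip}, $|E|\,\|\Lambda\zeta\|\ge M/(2BN)$.

Now apply Proposition \ref{strings}(2) with $\varepsilon'$ in place of $\varepsilon$. The fraction of the mass of $\Lambda\zeta$ outside $B(w(y),R)$, averaged over $y\in E$, is at most $4BN\varepsilon'$. As $Z(v)$ has boundedly many elements, for small $\varepsilon'$ some $y\in E$ works for all $\zeta$ at once.
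\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Fix $\varepsilon=1/(8B^4)$, and let $R$ be given by Lemma \ref{concentrate} for both $\Phi$ and $\Psi$. Let $v_0=\rho^so$ and $r=\lceil\log s\rceil$.

\emph{Step 1: a map on a ball.} Let $\mathcal F$ be the union of the sets $Z(v)$ for $v\in B(v_0,r)$. It has at most $s^C$ elements. Fix $\zeta_0\in Z(v_0)$. The exact fields $\Phi_*([0,1]\otimes\zeta)$, for $\zeta\in\mathcal F$, have a common partition into at most $s^C$ steps. By Corollary \ref{bilip}, the field for $\zeta_0$ has large mass on one of these steps, say $J$. Let $\Lambda\zeta$ be the value on $J$ of the field for $\zeta$. Corollary \ref{local} gives a set $U$ such that
\begin{equation}\label{first}
\Phi_*(U\otimes\zeta)\approx J\otimes\Lambda\zeta\qquad(\zeta\in\mathcal F).
\end{equation}

By Corollary \ref{bilip}, $|U|\,\omega(v_0)$ is large. As $N^r\le s^C$, so is $|U|\,\omega(v)$ for every $v\in B(v_0,r)$. Let $f_s(v)$ be the vertex given by Lemma \ref{concentrate}. If $v$ and $v'$ are adjacent, then $Z(v)$ and $Z(v')$ share a flat $\zeta$. The $R$-balls about $f_s(v)$ and $f_s(v')$ each hold more than half of the mass of $\Lambda\zeta$, so
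\begin{equation}\label{lip}
d_{X'}(f_s(v),f_s(v'))\le2R .
\end{equation}
For $\zeta\in Z(v)$, the mass $\|\Lambda\zeta\|$ is comparable to $\omega'(f_s(v))$, and $|J|\,\|\Lambda\zeta\|$ is comparable to $|U|\,\omega(v)$. Hence
\begin{equation}\label{height}
C^{-1}\frac{|U|}{|J|}\le\frac{\omega'(f_s(v))}{\omega(v)}\le C\frac{|U|}{|J|},
\end{equation}
where $C$ is independent of $s$ and $v$.

\emph{Step 2: a map in the other direction.} Let $w_0=f_s(v_0)$, and let $\mathcal F'$ be the union of the sets $Z(w)$ for $w\in B(w_0,3Rr)$. Choose an interval $I\subset U$ with $|I|\ge|U|/s^C$ on which all the exact fields $\Psi_*(J\otimes\zeta')$, for $\zeta'\in\mathcal F'$, are constant. Call their values $\Lambda'\zeta'$. Apply Corollary \ref{local} for $\Psi$ to the set $I$ and to all the fields $J\otimes\zeta'$ and $J\otimes\Lambda\zeta$. Using \eqref{first}, we get a set $V\subset J$ with
\begin{equation}\label{second}
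\Psi_*(V\otimes\zeta')\approx I\otimes\Lambda'\zeta',\qquad
\Psi_*(V\otimes\Lambda\zeta)\approx I\otimes\zeta
\end{equation}
for all $\zeta'\in\mathcal F'$ and $\zeta\in\mathcal F$. The second relation for $\zeta_0$ shows that $|V|\,\omega'(w_0)$ is large. So Lemma \ref{concentrate} for $\Psi$ gives a map $f_s'$ on $B(w_0,3Rr)$ which satisfies the analogue of \eqref{lip}.

\emph{Step 3: the two maps are coarse inverses.} Let $v\in B(v_0,r)$. Let $\sigma$ be a special cube with finest vertex $v$, and put $\zeta=\zeta_\sigma$. The quantity $\mu=|I|\,\|\zeta\|$ is large. By \eqref{second} and Corollary \ref{bilip}, $|V|\,\|\Lambda\zeta\|\le2B\mu$.

Let $\Sigma$ be the set of special cubes of $\Lambda\zeta$ which lie in $B(f_s(v),R)$. The other special cubes have total mass at most $\varepsilon\|\Lambda\zeta\|$. So Lemma \ref{expand} gives
\[|V|\,\Bigl\|\Lambda\zeta+\sum_{\tau\in\Sigma}\zeta_\tau\Bigr\|\le3B^2\varepsilon\mu .\]
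We also have $|V|\sum_{\tau\in\Sigma}\|\zeta_\tau\|\le2B^2\mu$. Applying $\Psi_*$, and using \eqref{second} and Corollary \ref{bilip}, we obtain
\[|I|\,\Bigl\|\zeta+\sum_{\tau\in\Sigma}\Lambda'\zeta_\tau\Bigr\|\le4B^3\varepsilon\mu,
\qquad|I|\sum_{\tau\in\Sigma}\|\Lambda'\zeta_\tau\|\le3B^3\mu .\]

Put $R_1=R+2R^2$. By the definition of $f_s'$ and \eqref{lip}, each $\Lambda'\zeta_\tau$ has at most a fraction $\varepsilon$ of its mass outside $B(f_s'f_s(v),R_1)$. Therefore $\zeta$ has at most a fraction $7B^3\varepsilon<1/\kappa$ of its mass outside this ball. But the single cube $\sigma$ carries a fraction $1/\kappa$ of the mass of $\zeta$. So $\sigma$ lies in the ball, and
\[d_X(f_s'f_s(v),v)\le R_1 .\]

By Lemma \ref{transfer}(2), the relations \eqref{second} are symmetric in the two groups. For $w\in B(w_0,r/(4R))$ and large $s$, the ball $B(f_s'(w),R)$ lies in the domain of $f_s$. So the same argument gives $d_{X'}(f_sf_s'(w),w)\le R_1$.

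\emph{Step 4: passing to a limit.} Translate by elements of $\Gamma$ and $\Gamma'$ so that $v_0$ and $w_0$ become the base vertices. This multiplies the densities by constants, so \eqref{height} becomes a two-sided bound on $\omega'(f_s(v))/\omega(v)$ which is independent of $s$. The domains of $f_s$ and $f_s'$ exhaust the locally finite graphs of grids. By \eqref{lip} and Step 3, a subsequence of the pairs $(f_s,f_s')$ converges pointwise. The limits are $2R$-Lipschitz and are inverse to each other up to distance $R_1$.
\end{proof}

\subsection{Proof of the Main Theorem}
We need two published results.

\begin{thm}[Kapovich--Kleiner--Leeb \cite{KKL}]\label{kkl}
A quasi-isometry between two products of $k$ regular trees, each of finite valence at least $3$, is, after reordering the factors, at bounded distance from a product of quasi-isometries of the factors.
\end{thm}

\begin{thm}[Cooper, appendix to \cite{FM}]\label{cooper}
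If $\Qq_n$ and $\Qq_m$ are bilipschitz equivalent, then $n$ and $m$ are powers of a common integer.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{rank}, $k=l$. By Theorems \ref{trees} and \ref{kkl}, after reordering there are quasi-isometries $f_i:T_i\to T_i'$ such that $\prod_i\omega_i'(f_i(v_i))$ is comparable to $\prod_i\omega_i(v_i)$. Varying one coordinate at a time shows that $\omega_i'\circ f_i$ is comparable to $\omega_i$.

The tree $T_i$ has exactly one end along which $\omega_i\to\infty$, so $f_i$ takes this end to the corresponding end of $T_i'$. The remaining ends form $\Qq_{n_i}$, and the distance between two of them is the maximum of $\omega_i$ on the line joining them. A quasi-isometry of trees is bijective on ends, and takes each line to within uniformly bounded Hausdorff distance of the line joining the images of its ends. So $f_i$ induces a bilipschitz bijection $\Qq_{n_i}\to\Qq_{m_i}$, and Theorem \ref{cooper} completes the proof.
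\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{Brown} K. S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{BCS} J. Burillo, S. Cleary and M. Stein, \emph{Metrics and embeddings of generalizations of Thompson's group $F$}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1677--1689.

\bibitem{FM} B. Farb and L. Mosher, \emph{A rigidity theorem for the solvable Baumslag-Solitar groups}, with an appendix by D. Cooper, Invent. Math. \textbf{131} (1998), 419--451.

\bibitem{KKL} M. Kapovich, B. Kleiner and B. Leeb, \emph{Quasi-isometries and the de Rham decomposition}, Topology \textbf{37} (1998), 1193--1211.

\bibitem{SA} R. Seidel and C. R. Aragon, \emph{Randomized search trees}, Algorithmica \textbf{16} (1996), 464--497.

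\bibitem{Stein} M. Stein, \emph{Groups of piecewise linear homeomorphisms}, Trans. Amer. Math. Soc. \textbf{332} (1992), 477--514.

\bibitem{TW} J. Taback and K. Whyte, \emph{The large scale geometry of some metabelian groups}, Michigan Math. J. \textbf{52} (2004), 205--218; arXiv:math/0301178.

\bibitem{Wladis} C. Wladis, \emph{The word problem and the metric for the Thompson-Stein groups}, arXiv:0811.3036.

\bibitem{Wladis2} C. Wladis, \emph{Thompson's group is distorted in the Thompson-Stein groups}, Pacific J. Math. \textbf{250} (2011), 473--485.

\bibitem{Wortman} K. Wortman, \emph{Exponential higher dimensional isoperimetric inequalities for some arithmetic groups}, Geom. Dedicata \textbf{151} (2011), 141--153.

\bibitem{Young} R. Young, \emph{Lipschitz connectivity and filling invariants in solvable groups and buildings}, Geom. Topol. \textbf{18} (2014), 2375--2417.

\end{thebibliography}

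\end{document}
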